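\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SU{\operatorname{SU}}
\def\Mat{\operatorname{Mat}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\diag{\operatorname{diag}}
\def\cB{\mathcal B}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\eps{\varepsilon}

\title[Multiplicative commutators and operator ideals]
{The multiplicative commutator structure\\ of operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I,J$ be two-sided ideals in the algebra $\cB$ of bounded operators on a separable Hilbert space, and let $\GL(I)$ be the group of invertible operators in $1+I$. We prove the multiplicative analogue of the theorem of Dykema, Figiel, Weiss and Wodzicki: $[\GL(I),\GL(J)]=[\GL(IJ),\GL(\cB)]$. This formula holds in every von Neumann algebra without a summand of finite type I. For a proper ideal $I$ of $\cB$ we describe the group explicitly and show that each of its elements is a product of two commutators $[a,b]$ with $a\in\GL(I)$, $b\in\GL(J)$. The same is true for unitary groups, and in general two cannot be replaced by one. For the ideal of compact operators we solve the multiplicative form of the Pearcy--Topping problem: every invertible operator of the form identity plus compact is a single commutator of two such operators.
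\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the mutual commutator subgroups of the congruence subgroups defined by arbitrary operator ideals, and find the best general bound for the number of commutators needed to express their elements. No norm or completeness condition is imposed on the ideals.

For elements of a group we write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Additive commutators are written as $\ad_xy=xy-yx$. All ideals are two-sided. For ideals $I,J$ of a unital ring $R$, let $C(I,J)$ be the additive span of all $xy-yx$ with $x\in I$, $y\in J$. Let $\GL(n,I)$ be the kernel of $\GL(n,R)\to\GL(n,R/I)$, and put $\GL(I)=\GL(1,I)$. The transvections $t_{ij}(a)$, $i\ne j$, $a\in I$, generate the subgroup $E(n,I)$, whose normal closure in $E(n,R)$ is denoted by $E(n,R,I)$. If $R$ has an involution, $U(I)$ is the group of unitary elements of $\GL(I)$.

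Throughout, $H$ is a separable infinite dimensional complex Hilbert space, and $\cB$, $\cK$, $\cL^p$ are the bounded operators, the compact operators, and the Schatten classes on $H$. Every proper ideal of $\cB$ lies in $\cK$. The singular values of an operator $x$ are $s_1(x)\ge s_2(x)\ge\ldots$

The study of additive commutators in operator ideals began with the questions of Pearcy and Topping \cite{PT}. After the work of Weiss \cite{Weiss}, Anderson and Vaserstein \cite{AV}, Kalton \cite{Kalton} and others, their spans were determined by Dykema, Figiel, Weiss and Wodzicki \cite{DFWW}. For factors of type II, see Dykema and Kalton \cite{DK}.

\begin{oldtheorem}
Let $I,J$ be ideals of $\cB$, at least one of them proper. Then $C(I,J)=C(IJ,\cB)$. A self-adjoint $T\in IJ$, with eigenvalues $\lambda_1,\lambda_2,\ldots$ listed by decreasing modulus, lies in this space if and only if the diagonal operator with entries $(\lambda_1+\ldots+\lambda_n)/n$ lies in $IJ$.
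\end{oldtheorem}

The corresponding problem for groups goes back to Brown and Schochet \cite{BS}, who treated the pair $(\cB,\cK)$.

\begin{oldtheorem}
Every element of $\GL(\cK)$ is a product of at most eight factors $[a,b]^{\pm1}$, where $a\in\GL(\cB)$, $b\in\GL(\cK)$.
\end{oldtheorem}

This line was continued for $C^*$-algebras by de la Harpe and Skandalis \cite{HS}, whose results on stable algebras allow both entries to be taken in $\GL(\cK)$, and later by Robert \cite{Robert}, among others. For non-closed ideals, the connection between $K_1(\cB,I)$ and $I/C(I,\cB)$ is familiar from \cite{AV,Wodzicki,CT}, and we claim no novelty for it. As far as we know, however, the group $[\GL(I),\GL(J)]$ has not been determined for general $I$ and $J$. There is no formal reason for it to depend only on $IJ$: the analogous statement in degree $n\ge3$ already fails over rings of algebraic integers, see \cite{MS}. Our first result is that in von Neumann algebras it does depend only on $IJ$.

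\begin{theorem}
Let $I,J$ be any ideals of a von Neumann algebra $M$, and let $n\ge3$. Then
$$ \big[\GL(n,I),\GL(n,J)\big]=\big[E(n,I),E(n,J)\big]=E(n,M,IJ). $$
If $M$ has no direct summand of finite type {\rm I}, then
$$ \big[\GL(I),\GL(J)\big]=\big[\GL(IJ),\GL(M)\big]. $$
\end{theorem}

For $M=\cB$ much more can be said. The group in question lies in $\GL(IJ)$. If $IJ$ is proper, every $g\in\GL(IJ)$ has the form $e^T$ with $T\in IJ$. Indeed, some ray from the origin misses the spectrum of $g$, and the branch of the logarithm on its complement with $\log1=0$ is divisible by $z-1$. Choose an orthonormal sequence $\xi_j$ with $|T|\xi_j=s_j(T)\xi_j$, and put
$$ t_n(T)=\langle T\xi_1,\xi_1\rangle+\ldots+\langle T\xi_n,\xi_n\rangle. $$
For normal $T$ one can take eigenvectors of $T$, and then $t_n(T)=\lambda_1+\ldots+\lambda_n$.

\begin{theorem}
Let $I,J$ be non-zero ideals of $\cB$, with $I$ proper, and let $g=e^T$, $T\in IJ$. The following conditions are equivalent.
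\begin{itemize}
\item[(i)] $g\in[\GL(I),\GL(J)]$.
\item[(ii)] There are $m\in\ZZ$ and $x\in IJ$ such that $|t_n(T)-2\pi im|\le n\,s_n(x)$ for all $n$.
\item[(iii)] $g=[a_1,b_1][a_2,b_2]$ for some $a_1,a_2\in\GL(I)$, $b_1,b_2\in\GL(J)$.
\end{itemize}
If $g$ is unitary, the four operators in {\rm(iii)} can be chosen unitary. In particular,
$$ \big[U(I),U(J)\big]=U(\cB)\cap\big[\GL(I),\GL(J)\big]=\big[U(IJ),U(\cB)\big]. $$
\end{theorem}

To reach the number two for non-unitary $g$, and only for that, we use the recent bound of Shen, Wang and Zhi \cite[Theorem 1.1]{SWZ}. Another proof is given by Tran \cite{Tran}.

\begin{oldtheorem}
There is an absolute constant $\kappa$ such that every complex square matrix $T$ of trace zero equals $XY-YX$, with $\|X\|\,\|Y\|\le\kappa\|T\|$ in the operator norm.
\end{oldtheorem}

From this bound Liu \cite[Theorem 1.1]{Liu} derived the solution of the single commutator problem posed in \cite{PT}.

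\begin{oldtheorem}
Every compact operator on $H$ equals $XY-YX$ for some $X,Y\in\cK$.
\end{oldtheorem}

We transfer Theorem D to the whole group $\GL(\cK)$ by means of a differential equation on a punctured torus. This reduces the eight commutators of Theorem B to one, with both entries in $\GL(\cK)$.

\begin{theorem}
Every element of $\GL(\cK)$ equals $[a,b]$ for some $a,b\in\GL(\cK)$.
\end{theorem}

Theorems 1, 2 and 3 are proved in \S\S~2, 3 and 4, which are independent of each other. In \S~5 we show that the number two in Theorem 2 is best possible, and work out the case of Schatten classes.


\section{The proof of Theorem 1}

We use the comparison theory of projections freely. Ideals of a von Neumann algebra are self-adjoint, hereditary, and spanned by their positive elements, and $x\in I$ if and only if $|x|\in I$. In particular, $IJ=JI$. Moreover, every $\sum x_iz_i\in IJ$ is a single product. Indeed, polar decomposition gives $(x_1,\ldots,x_r)=x\cdot(w_1,\ldots,w_r)$ with $x=\sum x_iw_i^*\in I$, so that $\sum x_iz_i=x\sum w_iz_i$.

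The algebraic input is due to Vavilov and Zhang \cite[Theorems 1, 2 and Lemma 3]{VZ}.

\begin{lemma}
Let $I,J$ be ideals of a unital ring $R$, and let $n\ge3$. Then
$[E(n,R,I),E(n,R,J)]=[E(n,I),E(n,J)]$. This group is generated by $E(n,R,IJ+JI)$ and the elements $[t_{12}(a),t_{21}(b)]$, $a\in I$, $b\in J$. The images of these elements in $E(n,R)/E(n,R,IJ+JI)$ are central.
\end{lemma}

We shall show that these images are trivial, by reducing to the case of commuting $a$ and $b$. This takes two lemmas. An algebra is identified with the upper left corner of any matrix algebra over it.

\begin{lemma}
Let $0=r_0\le r_1\le\ldots$ and $q_0\le q_1\le\ldots$ be projections in a von Neumann algebra $N$, with $r_j\precsim q_j$. Then there is a partial isometry $v\in\Mat_2(N)$ such that $v^*v=\sup r_j$ and $vr_jv^*\le q_j\oplus q_j$ for all $j$.
\end{lemma}

\begin{proof}
Put $\tilde q_j=q_j\oplus q_j$. It suffices to find pairwise orthogonal projections $p_j\le\tilde q_j$ with $p_j\sim r_j-r_{j-1}$. We do so inductively, keeping the condition
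$$ \tilde q_j-(p_1+\ldots+p_j)\succsim q_j, $$
which holds for $j=0$. If it holds for $j-1$, then
$$ p=\tilde q_j-(p_1+\ldots+p_{j-1})\succsim q_{j-1}\oplus(q_j-q_{j-1})\sim q_j. $$
After a central decomposition, there are two cases.
\par\smallskip
$\bullet$ If $q_j$ is properly infinite, then $p$ contains two orthogonal copies of $q_j$, and we choose $p_j$ inside one of them.
\par\smallskip
$\bullet$ If $q_j$ is finite, choose any $p_j\le p$ equivalent to $r_j-r_{j-1}$. Then $p_1+\ldots+p_j\sim r_j\precsim q_j$, and the condition follows by cancellation under the finite projection $\tilde q_j$.
\end{proof}

\begin{lemma}
Every positive $c\in IJ$ equals $ab$ for some commuting $a\in I$, $b\in J$.
\end{lemma}

\begin{proof}
Write $c=xz$, $x\in I$, $z\in J$. After scaling, $\|x\|,\|z\|\le1$. Let $e_j,f_j,r_j$ be the spectral projections of $|x|,|z|,c$ for the interval $(2^{-j},\infty)$. Thus $e_0=f_0=r_0=0$. In the decomposition
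$$ c=x(1-e_k)z(1-f_l)+\big(xe_kz(1-f_l)+xzf_l\big) $$
the first term has norm at most $2^{-k-l}$, and the right support $s$ of the second satisfies $s\precsim e_k\oplus f_l$. Hence $r_{k+l}\wedge(1-s)=0$, and therefore
$$ r_{k+l}\precsim e_k\oplus f_l. $$

We now merge the chains $(e_k)$ and $(f_l)$. That is, we construct non-decreasing sequences of central elements $k(j),l(j)$, each element taking finitely many non-negative integer values, such that
$$ k(j)+l(j)=j,\qquad e_{k(j)}\precsim f_{l(j)+1},\qquad f_{l(j)}\precsim e_{k(j)+1}. $$
Such formulas are read separately on each central summand where the indices are constant. Start with $k(0)=l(0)=0$. Split a summand where $(k(j),l(j))=(k,l)$ into a part where $e_{k+1}\precsim f_{l+1}$ and a part where $f_{l+1}\precsim e_{k+1}$. Increase $k$ by one on the first part, and $l$ by one on the second. This preserves the conditions.

Put
$$ a=\sum_{j\ge1}2^{-k(j)}(r_j-r_{j-1}),\qquad b_0=\sum_{j\ge1}2^{-l(j)}(r_j-r_{j-1}). $$
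We have $r_j\precsim e_{k(j)+1}\oplus e_{k(j)+1}$. Lemma 2, applied in $\Mat_2(M)$, gives $v\in\Mat_4(M)$ with $v^*v=\sup r_j$ and $vr_jv^*\le e_{k(j)+1}^{\oplus4}$. Thus $v$ carries the spectral projection of $a$ for the value $2^{-k}$ under $e_{k+1}^{\oplus4}$, and
$$ vav^*\le\sum_{k\ge0}2^{-k}e_{k+1}^{\oplus4}\le4|x|^{\oplus4}. $$
It follows that $a\in I$. Symmetrically, $b_0\in J$. Finally, $d=\sum_j2^jc(r_j-r_{j-1})$ has norm at most $2$, the elements $a,b_0,d$ commute, and $c=a\cdot b_0d$.
\end{proof}

\begin{lemma}
For $a\in I$, $b\in J$ and $n\ge3$ one has $[t_{12}(a),t_{21}(b)]\in E(n,M,IJ)$.
\end{lemma}

\begin{proof}
Let $y(a,b)$ be the image of this commutator modulo $E(n,M,IJ)$. We first check two relations that are stated for all rings in \cite[\S~3]{VZ}. Since its values are central, $y$ takes sums to products in each argument. For invertible $u\in M$, conjugation by $\diag(1,u^{-1},u,1,\ldots,1)\in E(n,M)$ gives $y(au,u^{-1}b)=y(a,b)$. Every element of $M$ is a sum of two invertible ones, so $y(au,b)=y(a,ub)$ for all $u\in M$.

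Suppose that $\sum a_jb_j=0$, with $a_j\in I$, $b_j\in J$. Let $(p_{ij})$ be the right support of the row $(a_j)$. Then $a_j=\sum_ia_ip_{ij}$ and $\sum_jp_{ij}b_j=0$, whence
$$ \prod_jy(a_j,b_j)=\prod_iy\Big(a_i,\sum_jp_{ij}b_j\Big)=1. $$
So a product $\prod y(a_j,b_j)$ depends only on $\sum a_jb_j$. The ideal $IJ$ is spanned by positive elements, and by Lemma 3 it remains to treat commuting $a$ and $b$. By additivity in $a$, we may also assume that $c=ab$ has norm less than $1/2$. Then $d=1+c+c^2\in\GL(IJ)$, and in the upper left $2\times2$ block
$$ [t_{12}(a),t_{21}(b)]=\begin{pmatrix}d&-ac\\ bc&1-c\end{pmatrix}
=t_{21}(bcd^{-1})\begin{pmatrix}d&0\\0&d^{-1}\end{pmatrix}t_{12}(-d^{-1}ac). $$
All three factors lie in $E(n,M,IJ)$, the middle one by the relative Whitehead lemma.
\end{proof}

Lemmas 1 and 4 give
$$ [E(n,M,I),E(n,M,J)]=[E(n,I),E(n,J)]=E(n,M,IJ). $$
To pass to congruence subgroups, observe that $\GL(n,I)$ is connected in the norm topology. Indeed, both factors in the polar decomposition of any of its elements belong to it. Such a factor $w$ has a logarithm of the form $(w-1)f(w)\in\Mat_n(I)$, with $f$ a bounded Borel function.

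So $\GL(n,I)$ is generated by elements close to $1$. By Gaussian elimination and the Whitehead lemma, it is generated by $E(n,M,I)$ and the matrices $d_1(u)=\diag(u,1,\ldots,1)$, $u\in\GL(I)$. Likewise, $\GL(n,J)$ is generated by $E(n,M,J)$ and the matrices $d_2(w)=\diag(1,w,1,\ldots,1)$, $w\in\GL(J)$. The case $I=M$ shows that all relative elementary subgroups are normal in $\GL(n,M)$.

Now work modulo $E(n,M,IJ)$. For $b\in J$ the transvection $t_{ij}(b)$ commutes with $E(n,M,I)$. It also commutes with $d_1(u)$, since $[d_1(u),t_{ij}(b)]$ is a transvection with parameter $(u-1)b$, $b(u^{-1}-1)$ or $0$. Hence the normal subgroup $\GL(n,I)$ commutes with $E(n,J)$, and so with its normal closure $E(n,M,J)$. Symmetrically, $\GL(n,J)$ commutes with $E(n,M,I)$. As $d_1(u)$ and $d_2(w)$ commute too, the first assertion of Theorem 1 follows.

If $M$ has no summand of finite type I, then $M\cong\Mat_3(M_0)$ for a von Neumann algebra $M_0$, and $I=\Mat_3(I_0)$, $J=\Mat_3(J_0)$. The first assertion, applied to the pairs $(I_0,J_0)$ and $(I_0J_0,M_0)$, gives the second. Theorem 1 is proved.


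\section{The proof of Theorem 2}

Put $L=IJ\subseteq\cK$. We restate condition (ii) in terms of determinants of finite sections of $g$. These determinants turn out to be the only obstruction to writing $g$ as a product of two block diagonal operators, each of which is a single commutator. The letter $C$ denotes constants that do not depend on the index $k$.

By a \emph{ladder} we mean a chain of subspaces $E_0\subset E_1\subset\ldots$ of $H$ with dense union and $\dim E_k=N^k$, for some integer $N\ge2$. Let $P_k$ and $Q_k$ be the orthogonal projections onto $E_k$ and $H_k=E_k\ominus E_{k-1}$. Note that $\dim H_k\ge N^k/2$.

Given a non-zero ideal $A$, call a sequence of numbers $\eps_k$ \emph{$A$-small} if $|\eps_k|\le s_{N^k}(x)$ for some $x\in A$. For $A=\cB$ this just means bounded. Finitely many terms are irrelevant, so $\eps_k$ need only be defined for large $k$. We use the following properties.
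\par\smallskip
$\bullet$ The $A$-small sequences form a vector space. It is stable under shifts of the index in both directions, because $s_{N^{k-1}}(x)=s_{N^k}(x^{\oplus N})$.
\par\smallskip
$\bullet$ A sequence is $IJ$-small if and only if it is dominated by the product of an $I$-small and a $J$-small sequence. One implication follows by multiplying diagonal operators, the other from $s_{N^k}(xz)\le s_{N^{k-1}}(x)s_{N^{k-1}}(z)$.
\par\smallskip
$\bullet$ If $x_k$ acts on $H_{k-1}\oplus H_k$, for $k$ of a fixed parity, and $\|x_k\|$ is $A$-small, then $\bigoplus x_k\in A$. Indeed, its modulus is dominated by $\diag(s_n(x))$, for some $x\in A$, in a basis compatible with the ladder.
\par\smallskip
For an operator $x$ put
$$ \gamma_k(x)=P_kx|_{E_k},\qquad \tau_k(x)=\|x(1-P_k)\|+\|(1-P_k)x\|. $$
Since $\gamma_k(xy)-\gamma_k(x)\gamma_k(y)=P_kx(1-P_k)y|_{E_k}$, for any scalars $\lambda,\mu$ one has
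\begin{equation}\label{product}
\|\gamma_k(xy)-\gamma_k(x)\gamma_k(y)\|\le\tau_k(x-\lambda)\,\tau_k(y-\mu).
\end{equation}
A ladder is \emph{adapted} to $x$ if $xE_k+x^*E_k\subseteq E_{k+1}$ for all $k$, and $\tau_k(x)$ is $A$-small for every non-zero ideal $A$ containing $x$. The next lemma is a variant of the staircase form of Weiss \cite{Weiss}.

\begin{lemma}
For any finite set $S\subset\cB$ there is a ladder adapted to all elements of $S$.
\end{lemma}

\begin{proof}
We may assume $S=S^*\ne\varnothing$. Put $N=2|S|+2$, fix an orthonormal basis of $H$, and let $E_0$ be any line. Choose $E_{k+1}$ of dimension $N^{k+1}$ so that it contains $E_k$, all $xE_k$ with $x\in S$, the next basis vector, and the first $N^k$ eigenvectors of $|x|$ for each compact $x\in S$. For such $x$ we get $\tau_{k+1}(x)\le2s_{N^k}(x)$. A non-compact $x$ lies in no proper ideal, and $\tau_k(x)$ is bounded.
\end{proof}

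Let $g_t$, $0\le t\le1$, be a norm continuous path in $\GL(\cK)$ from $1$ to $g$. Then $\gamma_k(g_t)\oplus1\to g_t$ uniformly in $t$. So for large $k$ the matrices $\gamma_k(g_t)$ have uniformly bounded inverses. Let $\delta_k$ be the value at $t=1$ of the continuous branch of $\log\det\gamma_k(g_t)$ that vanishes at $t=0$.

For a closed path, the loops $\gamma_k(g_t)\oplus1$ and $\gamma_{k+1}(g_t)$ of invertible operators on $E_{k+1}$ are linearly homotopic when $k$ is large. Hence a change of path adds to $\delta_k$, for all large $k$, \emph{one and the same} element of $2\pi i\ZZ$. The loops $\exp(2\pi imtP_0)$ show that every element occurs. Call $g$ \emph{balanced} on the given ladder if $N^{-k}\delta_k$ is $L$-small for some path.

For a $d\times d$ matrix $w$ with $\|w-1\|\le1/2$, put $\ell(w)=\tr\log w$, using the principal branch. Then $|\ell(w)|\le2d\|w-1\|$. This gives the following comparison principle.
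\par\smallskip
$(*)$ Let $w_k(t)$ be paths of operators on $E_k$ with $w_k(0)=1$. Suppose that $\|\gamma_k(g_t)-w_k(t)\|$ tends to $0$ uniformly in $t$, and is $L$-small for $t=1$. Then $N^{-k}(\delta_k-\log\det w_k(1))$ is $L$-small, where the logarithm is continued along $w_k(t)$.
\par\smallskip\noindent
Indeed, for large $k$ the difference in parentheses equals $\ell(\gamma_k(g)w_k(1)^{-1})$.

\begin{lemma}
Fix a ladder adapted to $T\in L$. Then $e^T$ is balanced on it if and only if {\rm(ii)} holds.
\end{lemma}

\begin{proof}
Take $g_t=e^{tT}$ and $w_k(t)=e^{t\gamma_k(T)}$. As $\|e^{tT}-e^{tP_kTP_k}\|\le e^{\|T\|}\tau_k(T)$, principle $(*)$ shows that $N^{-k}(\delta_k-\tr TP_k)$ is $L$-small.

Let $N^k\le n\le N^{k+1}$, and let $P$ project onto the span of $\xi_1,\ldots,\xi_n$. The operator $T(P-P_k)=T(1-P_k)-T(1-P)$ has rank at most $2N^{k+1}$, so
$$ |t_n(T)-\tr TP_k|\le2N^{k+1}\big(\tau_k(T)+s_{N^k}(T)\big). $$
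Thus the maximum of $N^{-k}|t_n(T)-\delta_k|$ over this range of $n$ is $L$-small. Since smallness is stable under shifts, (ii) holds with a given $m$ exactly when $N^{-k}(\delta_k-2\pi im)$ is $L$-small.
\end{proof}

\begin{lemma}
Condition {\rm(i)} implies condition {\rm(ii)}.
\end{lemma}

\begin{proof}
Since $[a,b]^{-1}=[{}^ba,b^{-1}]$, we can write $g=c_1\cdots c_r$, where $c_j=[a_j,b_j]\in\GL(L)$, $a_j\in\GL(I)$, $b_j\in\GL(J)$. Put $y_j=(a_j-1)b_j^{-1}\in I$, and take a ladder adapted to $T$ and to all $y_j$, $b_j-1$, $c_j-1$.

As the $y_j$ are compact, there is an arc from $0$ to $1$ in $\CC$ along which all $1+zy_jb_j$ and $1+zb_jy_j$ are invertible. For $z$ on this arc and large $k$, put
\begin{align*}
c_j(z)&=(1+zy_jb_j)(1+zb_jy_j)^{-1},\\
w_{jk}(z)&=\big(1+z\gamma_k(y_j)\gamma_k(b_j)\big)\big(1+z\gamma_k(b_j)\gamma_k(y_j)\big)^{-1}.
\end{align*}
By \eqref{product}, the inverses in the second line exist and are uniformly bounded. We have $c_j(0)=1$, $c_j(1)=c_j$, and $\det w_{jk}(z)=1$ identically.

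Apply $\gamma_k$ to the identity $c_j(z)(1+zb_jy_j)=1+zy_jb_j$ and use \eqref{product}. This gives
$$ \|\gamma_k(c_j(z))-w_{jk}(z)\|\le C\big(\tau_k(c_j(z)-1)+\tau_k(y_j)\tau_k(b_j-1)\big). $$
By \eqref{product} again, the distance from $\gamma_k(c_1(z)\cdots c_r(z))$ to $w_{1k}(z)\cdots w_{rk}(z)$ is at most a constant times the sum of the right hand sides over $j$. This sum tends to $0$ uniformly on the arc, and is $L$-small for $z=1$. By $(*)$, $g$ is balanced, and Lemma 6 applies.
\end{proof}

Call an operator \emph{special} if, for some $k_0$, it is block diagonal with respect to
$$ H=E_{k_0}\oplus\bigoplus_{k=k_0+2,\,k_0+4,\ldots}(H_{k-1}\oplus H_k), $$
and its blocks $w_k$ have the following properties: all have determinant $1$, the sequence $\|w_k-1\|$ is $L$-small, and $\ell(w_k)=0$ for large $k$. Factoring a banded matrix with banded inverse into block diagonal matrices is an idea of Strang \cite{Strang}. We need a version with control of norms and determinants.

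\begin{lemma}
If {\rm(ii)} holds, then on a suitable ladder $g$ is a product of two special operators. They can be chosen unitary if $g$ is unitary.
\end{lemma}

\begin{proof}
Take a ladder adapted to $T$, $g-1$ and $g^{-1}-1$. By Lemma 6, $g$ is balanced. The sequence $\eps_k=\tau_k(g-1)$ is non-increasing and $L$-small.

Put $p_k=gP_kg^{-1}$. The operator $p_k-P_k$ has norm at most $C\eps_k$. Both it and its adjoint vanish on $E_{k-1}$ and on $E_{k+1}^\perp$. Therefore
$$ v_k=p_kP_k+(1-p_k)(1-P_k)=1+(p_k-P_k)(2P_k-1) $$
is the direct sum of a block on $H_k\oplus H_{k+1}$ and the identity. It satisfies
$$ v_kP_k=p_kv_k,\qquad \|v_k-1\|\le C\eps_k. $$
Let $k$ be large. If $g$ is unitary, then $v_k^*v_k$ commutes with $P_k$, and we replace $v_k$ by the unitary $v_k|v_k|^{-1}$. In either case, multiplying the block by a scalar, we arrange that $\ell(v_k)=0$. These changes preserve the two displayed properties, and in the unitary case the scalar has modulus one.

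From now on $k$ runs through $k_0,k_0+2,\ldots$, with $k_0$ large. Let $v$ be the direct sum of the blocks $v_k$ and the identity of $E_{k_0-1}$. Then $vP_kv^{-1}=p_k$, so $h=v^{-1}g$ commutes with these $P_k$. Thus $h$ has a block $h_{k_0}$ on $E_{k_0}$ and, for $k>k_0$, blocks $h_k$ on $H_{k-1}\oplus H_k$ with $\|h_k-1\|\le C\eps_{k-2}$. We take $k_0$ so large that all $v_k$, and all $h_k$ with $k>k_0$, are within $1/4$ of the identity.

Join each of these blocks $w$ to $1$ by $\exp(t\log w)$, and join $h_{k_0}$ to $1$ by any path of invertible matrices. We obtain a path $v(t)h(t)$ from $1$ to $g$ with $\gamma_k(v(t)h(t))=\gamma_k(v(t))\gamma_k(h(t))$. For this path
$$ \delta_k=\sigma_k+\ell(Q_kv_k|_{H_k}),\qquad
\sigma_k=\sigma_{k_0}+\ell(h_{k_0+2})+\ldots+\ell(h_k), $$
where $\sigma_{k_0}$ is a logarithm of $\det h_{k_0}$. Any logarithm can be obtained by changing the path to $h_{k_0}$. As $g$ is balanced, we can choose it so that $N^{-k}\sigma_k$ is $L$-small. Put
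$$ d=\exp\sum_k\sigma_k\Big(\frac{Q_k}{\dim H_k}-\frac{Q_{k+1}}{\dim H_{k+1}}\Big), $$
so that $g=(vd)(d^{-1}h)$.

The first block of $vd$ is the identity. The first block of $d^{-1}h$ has determinant $e^{-\sigma_{k_0}}\det h_{k_0}=1$. The determinants of the remaining blocks of $vd$ and $d^{-1}h$ have the logarithms
$$ \ell(v_k)+\sigma_k-\sigma_k=0\qquad\text{and}\qquad \sigma_{k-2}-\sigma_k+\ell(h_k)=0, $$
respectively. For large $k$ these are the values of $\ell$ on the blocks, since by continuity $\ell$ takes products of matrices near $1$ to sums. The norm estimates above show that both factors are special. If $g$ is unitary, all $\sigma_k$ are purely imaginary and both factors are unitary.
\end{proof}

It remains to express each block as a commutator whose two entries have prescribed distances from $1$. The next lemma is due to Rouvi\`ere \cite{Rouviere} and Thompson \cite{Thompson}. Its use for commutators is also known, see \cite{DM,Robert}. We need constants independent of the dimension, so we recall its proof by the method of Kashiwara and Vergne \cite{KV}.

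\begin{lemma}
There are absolute constants $\rho,C>0$ with the following property. If $X,Y$ are square matrices with $\eta=\|X\|+\|Y\|\le\rho$, then
$$ e^{X+Y}={}^u(e^X)\cdot{}^v(e^Y),\qquad \|u-1\|,\ \|v-1\|\le C\eta, $$
for some invertible $u,v$. They can be chosen unitary if $X,Y$ are skew-Hermitian.
\end{lemma}

\begin{proof}
Dynkin's series converges absolutely in a ball whose radius does not depend on the dimension. Grouping its terms by their first letter, we write $\log(e^Ye^X)-X-Y=\ad_XF^0+\ad_YG^0$. The function $z/(e^z-1)$ is analytic at $0$, so this can be rewritten as
\begin{equation}\label{KV}
\log(e^Ye^X)=X+Y+(e^{-\ad_X}-1)F(X,Y)+(1-e^{\ad_Y})G(X,Y).
\end{equation}
Here $F,G$ are convergent Lie series with real coefficients and no constant terms, bounded by $C\eta$. Put $F_t(X,Y)=t^{-1}F(tX,tY)$, define $G_t$ likewise, and solve
$$ \dot u=F_t({}^uX,{}^vY)\,u,\qquad \dot v=G_t({}^uX,{}^vY)\,v,\qquad u(0)=v(0)=1. $$
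As long as $u,v$ stay within $1/2$ of $1$, the right hand sides are bounded by $C\eta$. So for small $\rho$ the solution exists on $[0,1]$ and satisfies the required bounds. It is unitary if $X,Y$ are skew-Hermitian.

Put $a={}^u(e^{tX})$ and $b={}^v(e^{tY})$. Equation \eqref{KV} for the pair $(t\,{}^uX,t\,{}^vY)$ says that $a^{-1}\dot a+\dot bb^{-1}=t^{-1}\log(ba)$. Hence
$$ \frac{d}{dt}(ab)=t^{-1}a\log(ba)\,b=t^{-1}\log(ab)\,ab. $$
The differential of $\exp$ is invertible near $0$, so $W=\log(ab)$ satisfies $\dot W=W/t$. Therefore $W(t)=t\dot W(0)=t(X+Y)$. Now set $t=1$.
\end{proof}

\begin{lemma}
There are absolute constants $\rho,C>0$ with the following property. Let $0\le\alpha,\beta\le\rho$, and let $w$ be a square matrix with $\|w-1\|\le\alpha\beta$ and $\ell(w)=0$. Then $w=[a,b]$, where $\|a-1\|\le C\alpha$ and $\|b-1\|\le C\beta$. If $w$ is unitary, $a$ and $b$ can be chosen unitary.
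\end{lemma}

\begin{proof}
The matrix $W=\log w$ has trace zero and norm at most $2\alpha\beta$. These are the only properties we use, and $-W$ shares them. Since $[a,b]^{-1}=[b,a]$, we may assume $0<\alpha\le\beta$. By Theorem C and rescaling,
$$ W=XY-YX,\qquad \|X\|\le C\alpha,\quad \|Y\|\le C\beta. $$

If $w$ is unitary, we obtain skew-Hermitian $X,Y$ with these bounds from the weighted shift of Fan and Fong \cite{FF} instead. Let $W=i\diag(d_1,d_2,\ldots)$ in an orthonormal basis $(e_j)$. Order the $d_j$ so that their partial sums $\sigma_j$ lie in $[0,2\|W\|]$. For this, take a negative term whenever the sum so far is at least $\|W\|$, and otherwise take a non-negative term if one is left. Define $Se_j=\sqrt{\sigma_j}\,e_{j+1}$, the last weight being zero. Then $W=i(S^*S-SS^*)$. Writing $S=S_1+iS_2$ with $S_1,S_2$ Hermitian, we get $W=\ad_{2iS_1}(iS_2)$ and $2\|S_1\|\,\|S_2\|\le4\|W\|$. It remains to rescale.

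In either case, put $X'=f(\ad_Y)X$, where $f(z)=z/(e^z-1)$. Then $\|X'\|\le C\alpha$ and $W=X'-e^YX'e^{-Y}$. Lemma 9 gives $u,v$ within $C\alpha$ of $1$ such that
$$ w={}^u(e^{X'})\cdot{}^{ve^Y}(e^{-X'})=[a,b],\qquad a={}^u(e^{X'}),\quad b=ve^Yu^{-1}. $$
Here $\|a-1\|\le C\alpha$ and $\|b-1\|\le C(\alpha+\beta)\le2C\beta$. For skew-Hermitian $X,Y$ both $a$ and $b$ are unitary.
\end{proof}

Now let $w=\bigoplus w_k$ be special. Write $\|w_k-1\|\le\alpha_k\beta_k$ with non-negative $\alpha_k,\beta_k$ that are $I$-small and $J$-small, respectively. Moving a constant factor from one sequence to the other, we may assume $\beta_k\le\min(\rho,1/(2C))$, with the constants of Lemma 10. Since $I$ is proper, $\alpha_k\to0$. So for all large $k$ Lemma 10 gives
$$ w_k=[a_k,b_k],\qquad \|a_k-1\|\le C\alpha_k\le\tfrac12,\qquad \|b_k-1\|\le C\beta_k\le\tfrac12. $$
For the finitely many remaining blocks we use the classical fact that every element of $\SL(d,\CC)$, or of $\SU(d)$, is a commutator in the same group \cite{Shoda,Goto}. Then $a=\bigoplus a_k\in\GL(I)$, $b=\bigoplus b_k\in\GL(J)$ and $w=[a,b]$. If $w$ is unitary, so are $a$ and $b$.

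Together with Lemma 8, this proves that (ii) implies (iii), including the unitary version. Clearly (iii) implies (i), and Lemma 7 closes the circle. The last formula of the theorem follows because (ii) depends only on $IJ$. Theorem 2 is proved.

Without Theorem C the same argument gives four commutators. Indeed, if $\ell(w)=0$, then $\ell$ vanishes on both factors of the polar decomposition of $w$, and the weighted shift handles each of them. So the equivalence of (i) and (ii), like the unitary case, does not depend on Theorem C.


\section{The proof of Theorem 3}

Lemma 9 only works near the identity. To reach all of $\GL(\cK)$ we realise $g$ as the monodromy, around the puncture, of a connection on a punctured torus. The connection is the elliptic Knizhnik--Zamolodchikov--Bernard connection of Levin and Racinet \cite{LR} and of Calaque, Enriquez and Etingof \cite{CEE}, with compact operators substituted for its formal variables.

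Let $\Lambda=\ZZ+i\ZZ$, and let $\theta$ be the odd Jacobi theta function of this lattice. It is entire, its zeros are simple and are exactly the points of $\Lambda$, and
$$ \theta(z+1)=-\theta(z),\qquad \theta(z+i)=-e^{\pi-2\pi iz}\theta(z). $$
We normalise it by $\theta'(0)=1$.

\begin{lemma}
Let $X,Y\in\cK$ and $Z=XY-YX$. Suppose that no two points of the spectrum of $Z$ differ by a non-zero integer. Then $e^{2\pi iZ}$ is a commutator of two elements of $\GL(\cK)$.
\end{lemma}

\begin{proof}
Rescaling $X$ and $Y$ by reciprocal factors, we may assume $\|\ad_X\|<1$. The function
$$ \Phi(z,\xi)=\frac{\xi\,\theta(z+\xi)}{\theta(z)\theta(\xi)} $$
is holomorphic for $z\notin\Lambda$, $|\xi|<1$. It satisfies $\Phi(z+1,\xi)=\Phi(z,\xi)$ and $\Phi(z+i,\xi)=e^{-2\pi i\xi}\Phi(z,\xi)$, and $\Phi(z,\xi)-\xi/z$ extends holomorphically to $z=0$. Put
$$ \Omega(z)=\Phi(z,\ad_X)Y\in\cK,\qquad q=e^{-2\pi iX}\in\GL(\cK). $$
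Then $\Omega(z+1)=\Omega(z)$ and $\Omega(z+i)=q\Omega(z)q^{-1}$. Near the origin, $\Omega(z)=Z/z+\sum_{j\ge0}\Omega_jz^j$ with $\Omega_j\in\cK$.

Consider the equation $f'=\Omega f$ on $\CC\setminus\Lambda$. Since $\Omega$ takes compact values, transport along any path belongs to $\GL(\cK)$. Take the square with vertices $(\pm1\pm i)/2$. Let $A$ be the transport along its bottom side from left to right, and $B$ the transport up its left side. The transport up the right side is again $B$, and along the top side from left to right it is $qAq^{-1}$. So the counterclockwise monodromy around the square is
\begin{equation}\label{square}
B^{-1}(qAq^{-1})^{-1}BA=[B^{-1}q,A^{-1}].
\end{equation}

The only singularity inside the square is $0$, and we compute the monodromy there by the Frobenius method. Look for a solution $h(z)z^Z$ with $h(z)=\sum h_nz^n$, $h_0=1$. The equation becomes
$$ (n-\ad_Z)h_n=\sum_{j=0}^{n-1}\Omega_{n-1-j}h_j,\qquad n\ge1. $$
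Left and right multiplications commute, so the spectrum of $\ad_Z$ on $\cK$ consists of differences of points of the spectrum of $Z$. Thus $n-\ad_Z$ is invertible for every $n\ge1$, and the norm of its inverse is at most $C/n$. This determines $h_n\in\cK$. If $\|\Omega_j\|\le C'R^j$, induction gives $\|h_n\|\le\max(R,CC')^n$. So the series converges near $0$, and $h(z)\in\GL(\cK)$ for small $z$.

The monodromy along a small circle based at $z$ is therefore $h(z)e^{2\pi iZ}h(z)^{-1}$. It is conjugate to \eqref{square} by a transport operator. Hence $e^{2\pi iZ}$ is conjugate in $\GL(\cK)$ to a commutator, and so is one itself.
\end{proof}

Let $g\in\GL(\cK)$. As in \S~1, choose a ray that misses the spectrum of $g$, and the corresponding branch of the logarithm with $\log1=0$. Then $Z=(2\pi i)^{-1}\log g$ is compact, and the real parts of the points of its spectrum lie in an open interval of length one. By Theorem D, $Z=XY-YX$ with $X,Y\in\cK$. Lemma 11 now proves Theorem 3.


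\section{Further consequences and concluding remarks}

We first show that one commutator is not always enough in Theorem 2. We use the following theorem of Brown \cite{Brown}: if $X\in\cL^p$, $Y\in\cL^q$, $1/p+1/q\ge1/2$, and $XY-YX$ has finite rank, then $\tr(XY-YX)=0$.

\begin{theorem}
Let $I,J$ be ideals of $\cB$, with $I$ proper and $\diag(1/n)\in IJ$. Let $g=1+(\lambda-1)P$, where $P$ is an orthogonal projection of rank one and $\lambda\ne0,1$. Then $g\in[\GL(I),\GL(J)]$, and the following statements hold.
\par\smallskip
$\bullet$ If $|\lambda|=1$, then $g\in[U(I),U(J)]$, but $g\ne[a,b]$ for all $a\in U(I)$, $b\in U(J)$.
\par\smallskip
$\bullet$ If $I=\cL^p$, $J=\cL^q$ with $p,q<\infty$ and $1/2\le1/p+1/q<1$, then $g\ne[a,b]$ for all $a\in\GL(I)$, $b\in\GL(J)$.
\end{theorem}

\begin{proof}
For $T=(\log\lambda)P$ we have $t_n(T)=\log\lambda$, so (ii) holds with $m=0$. This gives both membership claims.

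Suppose that $g=[a,b]$ with $a\in U(I)$, $b\in U(J)$. Then $a=ga'$, where $a'={}^ba$. Let $\xi$ be a unit vector in the range of $P$, and let $H'$ be the smallest closed subspace that contains $\xi$ and reduces $a'$. It is also the smallest such subspace for $a$, and $a=a'$ on its orthogonal complement. Every $\mu\ne1$ has the same finite multiplicity as an eigenvalue of $a$ and of $a'$, hence also of their restrictions to $H'$. These restrictions are diagonalisable and not both the identity. So there are $\mu\ne1$ and non-zero $\eta,\eta'\in H'$ with $a\eta=\mu\eta$ and $a'\eta'=\mu\eta'$. By minimality of $H'$, neither vector is orthogonal to $\xi$. This contradicts
$$ 0=\langle(a-a')\eta',\eta\rangle=(\lambda-1)\mu\,\langle\eta',\xi\rangle\langle\xi,\eta\rangle. $$

Now suppose that $g=[a,b]$ with $a\in\GL(\cL^p)$, $b\in\GL(\cL^q)$. As in Lemma 7, put $y=(a-1)b^{-1}$ and join $1$ to $g$ by $c(z)=(1+zyb)(1+zby)^{-1}$. The operator $yb-by=(g-1)\,{}^ba$ has rank one, so $\det c(z)$ is defined. Its logarithmic derivative is $\tr(Yb-bY)$, where
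$$ Y=(1+zyb)^{-1}y=y(1+zby)^{-1}\in\cL^p. $$
The operator $Yb-bY=Y(b-1)-(b-1)Y$ has finite rank, and by Brown's theorem its trace is zero. Thus $\lambda=\det c(1)=\det c(0)=1$, a contradiction.
\end{proof}

Thus the commutator width of $\GL(\cK)$ is one, whereas that of $U(\cK)$, and that of $\GL(\cL^3)$, is exactly two. For Schatten classes, condition (ii) simplifies except on the borderline $IJ=\cL^1$.

\begin{theorem}
Let $0<p,q<\infty$ and $1/r=1/p+1/q$. If $r>1$, then $[\GL(\cL^p),\GL(\cL^q)]=\GL(\cL^r)$. If $r<1$, this group is the kernel of the Fredholm determinant on $\GL(\cL^r)$. The same holds with $U$ in place of $\GL$.
\end{theorem}

\begin{proof}
Let $T\in\cL^r=\cL^p\cL^q$ and $s_j=s_j(T)$. If $r>1$, then $|t_n(T)|/n\le(s_1+\ldots+s_n)/n$. This non-increasing sequence is $r$-summable by Hardy's inequality, so (ii) holds.

Let $r<1$. Then $t_n(T)\to\tr T$, and $ns_n(x)\to0$ for $x\in\cL^r$. So (ii) forces $\tr T\in2\pi i\ZZ$, that is, $\det e^T=1$. Conversely, $|t_n(T)-\tr T|/n$ is at most $n^{-1}\sum_{j>n}s_j$. This non-increasing sequence is $r$-summable by Cauchy condensation, because
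$$ \sum_k2^k\Big(2^{-k}\sum_{l\ge k}2^ls_{2^l}\Big)^r
\le\sum_l2^{lr}s_{2^l}^r\sum_{k\le l}2^{k(1-r)}\le C\sum_l2^ls_{2^l}^r<\infty. $$
So (ii) holds whenever $\det e^T=1$. It remains to apply Theorem 2.
\end{proof}

Theorem 1 also settles multiple commutators. It applies to any two subgroups lying between $E(n,I)$ and $\GL(n,I)$, and between $E(n,J)$ and $\GL(n,J)$. Let $M$ have no summand of finite type I. By induction, every multiple commutator of $\GL(I_1),\ldots,\GL(I_m)$, $m\ge2$, with any arrangement of brackets, equals $[\GL(I_1\cdots I_m),\GL(M)]$. For instance, the $m$-th term of the lower central series of $\GL(\cL^p)$, $m\ge2$, is $\GL(\cL^{p/m})$ when $m<p$, and is the determinant one subgroup of $\GL(\cL^{p/m})$ when $m>p$.

The argument of \S~2 uses transvections, and that of \S~3 uses finite dimensional sections. Neither covers unitary groups of general von Neumann algebras.

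\begin{problem}
Does $[U(I),U(J)]=[U(IJ),U(M)]$ hold for all ideals of every von Neumann algebra $M$? Do two commutators always suffice?
\end{problem}

Theorems 3 and 4 show that the exact width depends on the ideals.

\begin{problem}
For which ideals $I,J$ of $\cB$ is every element of $[\GL(I),\GL(J)]$ a single commutator $[a,b]$ with $a\in\GL(I)$, $b\in\GL(J)$?
\end{problem}


\begin{thebibliography}{99}

\bibitem{AV} J.~Anderson, L.~N.~Vaserstein, \emph{Commutators in ideals of trace class operators}, Indiana Univ. Math. J. \textbf{35} (1986), 345--372.

\bibitem{Brown} L.~G.~Brown, \emph{Traces of commutators of Schatten--von Neumann class operators}, J. Reine Angew. Math. \textbf{451} (1994), 171--174.

\bibitem{BS} L.~G.~Brown, C.~Schochet, \emph{$K_1$ of the compact operators is zero}, Proc. Amer. Math. Soc. \textbf{59} (1976), 119--122.

\bibitem{CEE} D.~Calaque, B.~Enriquez, P.~Etingof, \emph{Universal KZB equations: the elliptic case}, in: Algebra, Arithmetic, and Geometry, Progr. Math. \textbf{269} (2009), 165--266.

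\bibitem{CT} G.~Corti\~nas, A.~Thom, \emph{Comparison between algebraic and topological $K$-theory of locally convex algebras}, Adv. Math. \textbf{218} (2008), 266--307.

\bibitem{DM} A.~D'Andrea, A.~Maffei, \emph{Commutators of small elements in compact semisimple groups and Lie algebras}, J. Lie Theory \textbf{26} (2016), 683--690.

\bibitem{DFWW} K.~Dykema, T.~Figiel, G.~Weiss, M.~Wodzicki, \emph{Commutator structure of operator ideals}, Adv. Math. \textbf{185} (2004), 1--79.

\bibitem{DK} K.~Dykema, N.~Kalton, \emph{Sums of commutators in ideals and modules of type II factors}, Ann. Inst. Fourier \textbf{55} (2005), 931--971.

\bibitem{FF} P.~Fan, C.~K.~Fong, \emph{Which operators are the self-commutators of compact operators?}, Proc. Amer. Math. Soc. \textbf{80} (1980), 58--60.

\bibitem{Goto} M.~Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan \textbf{1} (1949), 270--272.

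\bibitem{HS} P.~de la Harpe, G.~Skandalis, \emph{Produits finis de commutateurs dans les $C^*$-alg\`ebres}, Ann. Inst. Fourier \textbf{34} (1984), no.~4, 169--202.

\bibitem{Kalton} N.~J.~Kalton, \emph{Trace-class operators and commutators}, J. Funct. Anal. \textbf{86} (1989), 41--74.

\bibitem{KV} M.~Kashiwara, M.~Vergne, \emph{The Campbell--Hausdorff formula and invariant hyperfunctions}, Invent. Math. \textbf{47} (1978), 249--272.

\bibitem{LR} A.~Levin, G.~Racinet, \emph{Towards multiple elliptic polylogarithms}, arXiv:math/0703237.

\bibitem{Liu} Z.~Liu, \emph{Every compact operator is a commutator of compact operators}, arXiv:2609.20672.

\bibitem{MS} A.~W.~Mason, W.~W.~Stothers, \emph{On subgroups of $\GL(n,A)$ which are generated by commutators}, Invent. Math. \textbf{23} (1974), 327--346.

\bibitem{PT} C.~Pearcy, D.~Topping, \emph{On commutators in ideals of compact operators}, Michigan Math. J. \textbf{18} (1971), 247--252.

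\bibitem{Robert} L.~Robert, \emph{Normal subgroups of invertibles and of unitaries in a $C^*$-algebra}, arXiv:1603.01884.

\bibitem{Rouviere} F.~Rouvi\`ere, \emph{Espaces sym\'etriques et m\'ethode de Kashiwara--Vergne}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 553--581.

\bibitem{SWZ} H.~Shen, J.~Wang, L.~Zhi, \emph{A dimension-independent commutator bound}, arXiv:2609.09938.

\bibitem{Shoda} K.~Shoda, \emph{Einige S\"atze \"uber Matrizen}, Japan. J. Math. \textbf{13} (1937), 361--365.

\bibitem{Strang} G.~Strang, \emph{Groups of banded matrices with banded inverses}, Proc. Amer. Math. Soc. \textbf{139} (2011), 4255--4264.

\bibitem{Thompson} R.~C.~Thompson, \emph{Proof of a conjectured exponential formula}, Linear and Multilinear Algebra \textbf{19} (1986), 187--197.

\bibitem{Tran} T.~Tran, \emph{Quantum expanders and dimension-free commutator bounds}, arXiv:2609.20161.

\bibitem{VZ} N.~Vavilov, Z.~Zhang, \emph{Commutators of relative and unrelative elementary groups, revisited}, arXiv preprint, October 2019.

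\bibitem{Weiss} G.~Weiss, \emph{Commutators of Hilbert--Schmidt operators II}, Integral Equations Operator Theory \textbf{3} (1980), 574--600.

\bibitem{Wodzicki} M.~Wodzicki, \emph{Algebraic $K$-theory and functional analysis}, in: First European Congress of Mathematics, Vol.~II, Progr. Math. \textbf{120} (1994), 485--496.

\end{thebibliography}

\end{document}
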